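\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{\big\langle #1,\,#2\big\rangle}
\newcommand{\Ns}{N^{s,\gamma}}
\newcommand{\Nd}{N^{-s,\gamma}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Rx}{\mathcal{R}_x}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pv}{p.v.}

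\begin{document}

\title[Upper bounds by truncated mass]{A short proof of the conditional $L^\infty$ estimate for the non-cutoff Boltzmann equation in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouyang and Silvestre proved that a weak solution of the non-cutoff Boltzmann equation in a bounded domain is bounded for positive times, provided that its mass, energy and entropy densities stay under control. We give a short proof of their theorem, for the same parameters and the same four boundary conditions. We show that the mass lying above a time-dependent level satisfies a linear Gr\"onwall inequality. No coercivity estimate, Sobolev embedding or weighted interpolation is needed, and the boundary is handled by mollifying in time and space only.
\end{abstract}

\maketitle

\section{Introduction}

This note is about nonnegative solutions $f(t,x,v)$ of the Boltzmann equation without angular cutoff,
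\begin{equation}\label{e:boltzmann}
(\partial_t+v\cdot\nabla_x)f=Q(f,f)\qquad\text{in } D:=(0,T)\times\Omega\times\R^d .
\end{equation}
Here $d\ge2$, and $\Omega\subset\R^d$ is a bounded open set with $C^{1,1}$ boundary and outer unit normal $n$. Let $\Gamma=(0,T)\times\partial\Omega\times\R^d$ and $\Gamma_\pm=\Gamma\cap\{\pm v\cdot n>0\}$. One of the following conditions is imposed.
\begin{enumerate}
\item In-flow: $f=g$ on $\Gamma_-$, where $g$ is prescribed.
\item Bounce-back: $f(t,x,v)=f(t,x,\Rx v)$ on $\Gamma$, with $\Rx v=-v$.
\item Specular reflection: the same relation, with $\Rx v=v-2(v\cdot n)n$.
\item Diffuse reflection: $f=\mathcal P[f]:=c_\mu e^{-|v|^2}\int f(t,x,w)(w\cdot n)_+\ud w$ on $\Gamma_-$, where $c_\mu^{-1}=\int e^{-|w|^2}(w\cdot n)_+\ud w$.
\end{enumerate}
The estimate is conditional on the hydrodynamic bounds
\begin{equation}\label{e:hydro}
0<m_0\le\int_{\R^d} f\ud v\le M_0,\qquad \int_{\R^d}|v|^2f\ud v\le E_0,\qquad \int_{\R^d} f\log f\ud v\le H_0 .
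\end{equation}

\subsection{The Collision Operator}

The right hand side of \eqref{e:boltzmann} is given by
\[
Q(f,u)(v)=\int_{\R^d}\int_{\Sph^{d-1}}\big(f(v_*')u(v')-f(v_*)u(v)\big)B\ud\sigma\ud v_*,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
If $\theta\in[0,\pi]$ is the angle between $v-v_*$ and $\sigma$, the kernel is
\begin{equation}\label{e:B}
B=|v-v_*|^\gamma b(\cos\theta),\qquad b\ge0,\qquad b(\cos\theta)\approx\theta^{-d+1-2s}\ \text{ as }\theta\to0,
\end{equation}
with $b$ integrable away from $\theta=0$. Since $Q(f,f)$ depends only on $b(\cos\theta)+b(-\cos\theta)$, we may normalize $b$ so that
\[
c_b:=\int_{\Sph^{d-1}}\big(\cos^{-d-\gamma}(\theta/2)-1\big)\,b(\cos\theta)\ud\sigma<\infty ,
\]
for instance by folding it onto $\theta\le\pi/2$.

\subsection{Main Result}

We prove the following theorem of Ouyang and Silvestre \cite[Theorem 1.1]{OS}.

\begin{theorem}\label{t:main}
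Let $0<s<1$, $-d<\gamma\le2$ and $\gamma+2s>0$. Let $f$ be a weak solution of \eqref{e:boltzmann} with one of the four boundary conditions above, and suppose that \eqref{e:hydro} holds for almost every $(t,x)$. In the in-flow case, let the datum satisfy $g\le G(1+t^{-d/(2s)})$. Then
\[
f(t,x,v)\le C\left(1+t^{-\frac d{2s}}\right)\qquad\text{almost everywhere in } D.
\]
The constant $C$ depends only on $d$, the kernel, $m_0,M_0,E_0,H_0$ and, in the in-flow case, $G$.
\end{theorem}

Silvestre \cite{S16} first obtained this kind of bound for classical solutions that are periodic in $x$, by a maximum principle. It is the first step of the conditional regularity theory of \cite{IS}. To reach weak solutions and boundaries, Ouyang and Silvestre follow the $L^2$ norm of $(f-a(t))_+$. They control the reaction term, which is cubic in $f$, by a weighted coercivity estimate and a chain of weighted interpolation inequalities. They justify the computation by convolution on the Galilean group, a commutator estimate and a cut-off near the grazing set $\{v\cdot n=0\}$.

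Imbert and Loher \cite{IL} later obtained decay in $v$ as well, for $0<\gamma+2s\le1$. They take a family of convex inequalities, in the spirit of \cite{GIS}, as the definition of solution. They follow the $L^{1+2s/d}$ norm of a truncation, again by coercivity and weighted interpolation. In another direction, the entropy bound is replaced in \cite{FRW} by pressure and moment bounds, in the absence of a boundary.

We follow instead the \emph{mass} of $(f-a(t))_+$. Formally, integrating $Q(f,f)$ over $E=\{v:f>a\}$ produces a negative term of size at least $a^{1+2s/d}|E|$, and the reaction term $c_b\,a\int_E f*|\cdot|^\gamma$. The delicate case is $\gamma<0$, in which $f*|\cdot|^\gamma$ is not known to be bounded. We write $f=\min(f,a)+(f-a)_+$ and, in the second piece, move the convolution to the other factor:
\[
a\int_E f*|\cdot|^\gamma=a\int_E\min(f,a)*|\cdot|^\gamma+\int(f-a)_+\,\big(a\one_E*|\cdot|^\gamma\big).
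\]
Both $\min(f,a)$ and $a\one_E$ have height at most $a$ and mass at most $M_0$, so both convolutions are $O(a^{|\gamma|/d})$. The first term is then absorbed by the negative one. The second need not be absorbed, because it is \emph{linear} in the quantity that we follow. For $a(t)\approx t^{-d/(2s)}$ its coefficient is $t^{-|\gamma|/(2s)}$, which is integrable at $t=0$ exactly when $\gamma+2s>0$. Gr\"onwall's lemma ends the proof.

The boundary analysis becomes shorter too. Mollification in $(t,x)$ commutes with the transport operator and does not affect norms in $v$. Moreover, our nonlinearity is Lipschitz, so the trace passes through it with no cut-off near the grazing set.

Several ingredients come from earlier work. The moving level $a(t)$, the use of the negative term (see also \cite{CCV}), and the reduction of diffuse reflection to in-flow are taken from \cite{S16,OS}. Lemma \ref{l:lower} is an averaged form of the cone of non-degeneracy of \cite{S16}. Lemma \ref{l:kato} is a convex inequality of the kind used in \cite{GIS,IL}, and an $L^1$ comparison principle for the Boltzmann equation appears in \cite{GPV}. The one-sided mollifier and the multiplier in Proposition \ref{p:green} are adapted from \cite{S22,OS}. What we believe to be new is that the estimate closes in $L^1$, in the way just described. Once weak solutions are defined, the only result about $Q$ that we quote without proof is Carleman's change of variables \eqref{e:carleman}.

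\section{Preliminaries}

\subsection{Notation}

We write $U=(0,T)\times\Omega$, $\Tr=\partial_t+v\cdot\nabla_x$, $\br v=(1+|v|^2)^{1/2}$ and $\gamma_\pm=\max(\pm\gamma,0)$. A constant is \emph{universal} if it depends only on $d$, the kernel and the constants in \eqref{e:hydro}. The letters $c,C$ and the symbols $\lesssim,\gtrsim,\approx$ refer to such constants. We fix a radial $\chi\in C_c^\infty(\R^d;[0,1])$ equal to one on $B_1$, and set $\chi_R(v)=\chi(v/R)$. We extend $n$ to a Lipschitz vector field on $\R^d$ that has unit length near $\partial\Omega$.

Since $f\log(1/f)\le|v|^2f+e^{-|v|^2}$, the bounds \eqref{e:hydro} give $\int f\log_+f\ud v\le C$. Hence
\begin{equation}\label{e:tail}
\int_{\R^d}(f-a)_+\ud v\le\frac C{\log a}\qquad\text{for all } a>1 .
\end{equation}

\subsection{The Weighted Sobolev Space}

Let $\df(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. The Hilbert space $\Ns$ of Gressman and Strain \cite{GS} has the norm
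\[
\|u\|_{\Ns}^2=\int\br v^{\gamma+2s}u^2\ud v+\iint_{\df\le1}\big(\br v\br{v'}\big)^{\frac{\gamma+2s+1}2}\frac{|u(v)-u(v')|^2}{\df(v,v')^{d+2s}}\ud v'\ud v .
\]
Its dual is $\Nd$, and $\pair{\cdot}{\cdot}$ is the duality pairing. Since $\Ns\subset L^2$, a bounded sequence in $\Ns$ that converges in $L^2$ converges weakly in $\Ns$. The same holds in $L^2(U;\Ns)$. We need three more elementary facts.

\begin{lemma}\label{l:space}
\begin{enumerate}
\item[(a)] If $F:\R\to\R$ is Lipschitz and $F(0)=0$, then $\|F(u)\|_{\Ns}\le\operatorname{Lip}(F)\|u\|_{\Ns}$.
\item[(b)] If $\zeta\in W^{1,\infty}(\R^d)$, then $\|\zeta u\|_{\Ns}\lesssim\|\zeta\|_{W^{1,\infty}}\|u\|_{\Ns}$.
\item[(c)] $C_c^\infty(\R^d)$ is dense in $\Ns$. If $u$ has compact support, its approximations can be supported in a fixed ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), we use
\[
|\zeta u(v)-\zeta u(v')|\le\|\zeta\|_{W^{1,\infty}}\big(|u(v)-u(v')|+|u(v)|\,\df(v,v')\big).
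\]
For $r\le1$, the set $\{v':\df(v,v')\le r\}$ has measure $\lesssim r^d/\br v$, and $\br{v'}\approx\br v$ on it. Summing over dyadic $r$ gives $\int_{\df\le1}\df^{2-d-2s}\ud v'\lesssim1/\br v$, and (b) follows.

By (b), $\chi_Ru\rightharpoonup u$ as $R\to\infty$. So the subspace of compactly supported functions is weakly dense, hence dense. On functions supported in a fixed ball the norm is equivalent to that of $H^s$, because $\df$ is comparable to $|v-v'|$ on bounded sets. Mollification now gives (c).
\end{proof}

\subsection{Weak Solutions}

For $u,h\in C_c^\infty(\R^d)$, the collision operator has the usual weak form
\begin{equation}\label{e:weakQ}
\pair{Q(f,u)}{h}=\pv\iiint f(v_*)u(v)\big(h(v')-h(v)\big)B\ud\sigma\ud v_*\ud v ,
\end{equation}
where $\pv$ denotes the limit as $\delta\to0$ of the integral over $\theta>\delta$. We use the notion of solution of \cite[Section 2.3]{OS}.

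\begin{definition}\label{d:weak}
Let $0\le f\in L^2(U;\Ns)$. The collision term is understood by duality: for almost every $(t,x)$, the form \eqref{e:weakQ} in $(u,h)$ extends continuously to $\Ns\times\Ns$, and $Q(f,f)\in L^2(U;\Nd)$. For a test function $\varphi\in C^1_c((0,T)\times\overline\Omega\times\R^d)$, let
\[
W(\varphi)=\int_Df\,\Tr\varphi+\int_U\pair{Q(f,f)}{\varphi}.
\]
We call $f$ a weak solution
\begin{itemize}
\item with in-flow datum $g$, if $W(\varphi)=\int_{\Gamma_-}g\varphi\,(v\cdot n)$ whenever $\varphi=0$ on $\Gamma_+$;
\item with bounce-back or specular reflection, if $W(\varphi)=0$ whenever $\varphi(t,x,v)=\varphi(t,x,\Rx v)$ on $\Gamma$ (see Remark \ref{r:specular} for the specular case);
\item with diffuse reflection, if it is a weak solution with in-flow datum $\mathcal P[\hat f]$, where $\hat f$ is its trace from Proposition \ref{p:green}.
\end{itemize}
\end{definition}

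\begin{remark}
The duality is not an additional hypothesis. It is how $Q(f,f)$ is given a meaning in \cite[Sections 2.2 and 2.3]{OS}, on the basis of the trilinear estimate of \cite[Theorem 2]{GS}. We include it in the definition because the norm of the form never enters our estimates, and because for $\gamma+2s>2$ the convergence of \eqref{e:weakQ} already calls for a moment beyond the energy.
\end{remark}

\begin{remark}\label{r:specular}
If $\partial\Omega$ is not $C^2$, the specular reflection $\Rx$ is only Lipschitz in $x$, and there may be too few symmetric $C^1$ functions to express the boundary condition. In that case the test functions are understood to be Lipschitz. By Proposition \ref{p:green} and Corollary \ref{c:bc}, the boundary condition is then equivalent to the symmetry of the trace, which is the form in which it is used in \cite{OS}.
\end{remark}

\subsection{Structure of the Collision Operator}

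In the rest of this section, $f=f(v)\ge0$ satisfies \eqref{e:hydro}. Carleman's change of variables (see \cite[Lemma 4.1 and the appendix]{S16}), combined with the exchange of pre- and post-collisional velocities, gives for every measurable $F\ge0$
\begin{equation}\label{e:carleman}
\iiint f(v_*)F(v,v')B\ud\sigma\ud v_*\ud v=\iint F(v',v)K_f(v,v')\ud v'\ud v ,
\end{equation}
where
\begin{equation}\label{e:K}
K_f(v,v+z)=\frac{2^{d-1}}{|z|}\int_{w\perp z}f(v+w)\,r^{\gamma+2-d}\,b(\cos\theta)\ud w,\qquad r^2=|z|^2+|w|^2,\quad\tan\frac\theta2=\frac{|z|}{|w|}.
\end{equation}
The cancellation lemma of \cite{ADVW} states that, for $0\le F\in C_c^\infty(\R^d)$,
\begin{equation}\label{e:cancel}
\pv\iiint f(v_*)\big(F(v')-F(v)\big)B\ud\sigma\ud v_*\ud v=c_b\int F\,(f*|\cdot|^\gamma)\ud v .
\end{equation}
To see this, fix $v_*$ and $\theta$. Then $|v'-v_*|=\cos(\theta/2)|v-v_*|$, and the direction of $v'-v_*$ is uniformly distributed when that of $v-v_*$ is. Rescaling the radius produces the factor $\cos^{-d-\gamma}(\theta/2)$ in $c_b$.

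We will use only the inequality $\le$ in \eqref{e:cancel}. Thus the proof also covers kernels that are merely comparable to \eqref{e:B} and satisfy the cancellation lemma, as in \cite{OS}.

\subsection{A Lower Bound for the Kernel}

\begin{lemma}\label{l:lower}
There is a universal $a_0$ such that, for all $a\ge a_0$ and $v\in\R^d$,
\[
\int_{\R^d}\big(a-f(v')\big)_+K_f(v,v')\ud v'\gtrsim a^{1+\frac{2s}d}\br v^{\gamma+2s}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:tail} and the energy bound, we can choose a large universal $L$, and then a small universal $\delta$, so that $\bar f:=\min(f,L)\one_{B_L\setminus B_\delta(v)}$ has mass at least $m_0/2$. Note that $|w|\approx\br v$ whenever $\bar f(v+w)\ne0$. Let
\[
J(z)=\int_{w\perp z}\bar f(v+w)\ud w .
\]
Clearly $J\lesssim1$. Let $R\le1$ be smaller than a suitable universal constant. For $|z|<R$ and $|w|\ge\delta$, the angle in \eqref{e:K} is small, $\theta\approx|z|/|w|$, and $r\approx|w|$. By \eqref{e:B},
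\begin{equation}\label{e:KJ}
K_f(v,v+z)\gtrsim R^{-d-2s}\br v^{\gamma+2s+1}J(z)\qquad\text{for } z\in B_R .
\end{equation}
Polar coordinates and the bounds on mass and energy give, respectively,
\[
\int_{B_R}J\ud z=\frac{|\Sph^{d-2}|}dR^d\int_{\R^d}\frac{\bar f(v+w)}{|w|}\ud w\gtrsim\frac{R^d}{\br v},\qquad
\int_{B_R}f(v+z)J(z)\ud z\lesssim\int_{B_1(v)}f\lesssim\frac1{\br v}.
\]
Therefore
\[
\int_{B_R}\big(a-f(v+z)\big)_+J(z)\ud z\ge\frac{c\,aR^d-C}{\br v}.
\]
We choose $R\approx a^{-1/d}$ so that the numerator equals one. This $R$ is small enough when $a\ge a_0$, and \eqref{e:KJ} gives the result.
\end{proof}

\section{Trace and Chain Rule}

A single formula provides the trace and the chain rule for all boundary conditions.

\begin{proposition}\label{p:green}
Let $0\le f\in L^2(U;\Ns)$ satisfy \eqref{e:hydro}, and suppose that $\Tr f=q\in L^2(U;\Nd)$ in the sense of distributions. There is a function $\hat f\ge0$ on $\Gamma$, with $\hat f\,(v\cdot n)\in L^2_{loc}(\Gamma)$ and $\int\br v^2\hat f\ud v\le M_0+E_0$ for almost every $(t,x)$, such that
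\begin{equation}\label{e:green}
\int_D\big\{\psi(t,f)\,\Tr\varphi+\psi_t(t,f)\varphi\big\}+\int_U\pair{q}{\psi_y(t,f)\varphi}=\int_\Gamma\psi(t,\hat f)\,\varphi\,(v\cdot n).
\end{equation}
Here $\varphi$ is any Lipschitz function with compact support in $(0,T)\times\overline\Omega\times\R^d$, and $\psi(t,y)$ is any smooth function for which $\psi_y,\psi_{yy},\psi_{ty}$ are bounded, locally uniformly in $t$.
\end{proposition}

\begin{proof}
Formula \eqref{e:green} with $\psi=y$ determines $\hat f$ almost everywhere, so local constructions agree on overlaps. By a partition of unity, it is enough to work with $(t,x)$ in a set $Z=I\times(O\cap\overline\Omega)$, where $I\Subset(0,T)$ and $O$ is a small open ball.

\emph{Mollification.} There is a probability density $\rho\in C_c^\infty(\R^{1+d})$ such that $Z+\ep\supp\rho\Subset U$ for all small $\ep$. Indeed, if $O$ is centered at $x_0\in\partial\Omega$, take $\rho$ supported near $(0,-n(x_0))$. For $(t,x)\in Z$, let
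\[
f_\ep(t,x,v)=\int\rho(\tau,\xi)f(t+\ep\tau,x+\ep\xi,v)\ud\tau\ud\xi ,
\]
and define $q_\ep$ in the same way. By the continuity of translations, $f_\ep\to f$ in $L^2(Z;\Ns)$ and $q_\ep\to q$ in $L^2(Z;\Nd)$.

For almost every $v$, the function $f_\ep$ is smooth in $(t,x)$ up to the boundary. Since the coefficients of $\Tr$ do not depend on $(t,x)$, we have $\int(\Tr f_\ep)h\ud v=\pair{q_\ep}{h}$ on $Z$ for $h\in C_c^\infty(\R^d)$. As $\Tr f_\ep(t,x,\cdot)\in L^2_{loc}$, Lemma \ref{l:space}(c) extends this to every compactly supported $h\in\Ns$. The divergence theorem in $(t,x)$, applied to $\psi(t,f_\ep)\varphi$, now gives \eqref{e:green} with $f_\ep$, $q_\ep$, $f_\ep|_\Gamma$ in place of $f$, $q$, $\hat f$.

\emph{The trace.} Let $u=f_\ep-f_{\ep'}$ and $\phi=\zeta\,(v\cdot n(x))$, where $\zeta\ge0$ is smooth and compactly supported in $Z\times\R^d$. The function $\phi$ is Lipschitz. The divergence theorem, applied to $u^2\phi$, gives
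\[
\int_\Gamma\zeta\,u^2(v\cdot n)^2=\int_Du^2\,\Tr\phi+2\int_U\pair{q_\ep-q_{\ep'}}{u\phi}.
\]
By Lemma \ref{l:space}(b), the right hand side tends to zero as $\ep,\ep'\to0$. So $f_\ep\,(v\cdot n)$ converges locally in $L^2$ on the boundary. Since $v\cdot n\neq0$ almost everywhere, we may write the limit as $\hat f\,(v\cdot n)$, and a subsequence of $f_\ep$ converges to $\hat f$ almost everywhere. We have $f_\ep\ge0$ and $\int\br v^2f_\ep\ud v\le M_0+E_0$ at every point of $Z$. By Fatou's lemma, these bounds pass to $\hat f$.

\emph{Passing to the limit.} Since $\psi$ is Lipschitz in $y$,
\[
|\psi(t,f_\ep)-\psi(t,\hat f)|\,|v\cdot n|\le\|\psi_y\|_{L^\infty}\,|f_\ep-\hat f|\,|v\cdot n| ,
\]
so the boundary integral converges. The integral over $D$ converges because $\psi$ and $\psi_t$ are Lipschitz in $y$. Finally, by Lemma \ref{l:space}(a),(b), the functions
\[
\psi_y(t,f_\ep)\varphi=\big(\psi_y(t,f_\ep)-\psi_y(t,0)\big)\varphi+\psi_y(t,0)\varphi
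\]
are bounded in $L^2(Z;\Ns)$. They converge to $\psi_y(t,f)\varphi$ in $L^2$, hence weakly in $L^2(Z;\Ns)$. As $q_\ep\to q$ strongly, the remaining term converges too.
\end{proof}

From now on, $f$ is a solution as in Theorem \ref{t:main}. Proposition \ref{p:green} applies to it with $q=Q(f,f)$.

\begin{corollary}\label{c:bc}
For bounce-back and specular reflection, $\hat f(t,x,v)=\hat f(t,x,\Rx v)$ almost everywhere on $\Gamma$. For in-flow, $\hat f=g$ almost everywhere on $\Gamma_-$. For diffuse reflection, $\hat f\le c_\mu(M_0+E_0)$ almost everywhere on $\Gamma_-$.
\end{corollary}

\begin{proof}
With $\psi=y$, formula \eqref{e:green} reads $W(\varphi)=\int_\Gamma\hat f\varphi\,(v\cdot n)$. For in-flow, take smooth $\varphi$ whose support meets $\Gamma$ only in $\Gamma_-$. For diffuse reflection, this gives $\hat f=\mathcal P[\hat f]\le c_\mu\int|w|\hat f\ud w\le c_\mu(M_0+E_0)$ on $\Gamma_-$.

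In the other two cases, take $\varphi=\phi(t,x,v)+\phi(t,x,\Rx v)$, with $\phi$ smooth and supported near $\Gamma$. The involution $\Rx$ preserves $\mathrm dv$ and changes the sign of $v\cdot n$. Hence
\[
0=W(\varphi)=\int_\Gamma\big(\hat f(t,x,v)-\hat f(t,x,\Rx v)\big)\phi\,(v\cdot n)
\]
for every such $\phi$.
\end{proof}

\subsection{Evolution of the Truncated Mass}

Fix a smooth nondecreasing function $\beta$, with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. For $a>0$, let
\[
\beta_a(y)=\beta(y/a),\qquad\psi_a(y)=\int_0^y\beta_a(\xi)\ud\xi,\qquad\Phi_a(y)=y\beta_a(y)-\psi_a(y)=\int_0^y\xi\,\beta_a'(\xi)\ud\xi .
\]
These are smooth substitutes for $\one_{y>a}$, $(y-a)_+$ and $a\one_{y>a}$. From the definitions,
\begin{equation}\label{e:trunc}
(y-2a)_+\le\psi_a\le(y-a)_+,\qquad a\beta_a\le\min(y_+,a),\qquad 0\le\Phi_a\le2a\beta_a,\qquad\partial_a\psi_a=-\Phi_a/a .
\end{equation}
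We set
\[
a=a(t)=A\left(1+t^{-\frac d{2s}}\right),\qquad m(t)=\int_\Omega\int_{\R^d}\psi_{a(t)}(f)\ud v\ud x ,
\]
where $A\ge c_\mu(M_0+E_0)$, and also $A\ge G$ in the in-flow case.

\begin{lemma}\label{l:mass}
In the sense of distributions on $(0,T)$,
\[
m'\le\int_\Omega\left\{\pair{Q(f,f)}{\beta_a(f)}+2|a'|\int_{\R^d}\beta_a(f)\ud v\right\}\ud x .
\]
\end{lemma}

\begin{proof}
Apply \eqref{e:green} with $\psi(t,y)=\psi_{a(t)}(y)$ and $\varphi=\eta(t)\chi_R(v)$, where $0\le\eta\in C_c^\infty(0,T)$. By Corollary \ref{c:bc}, the boundary integral is nonnegative. Indeed, for bounce-back and specular reflection its integrand is odd under $\Rx$, because $\chi_R$ is radial. In the other two cases $\hat f\le a(t)$ on $\Gamma_-$, so only $\Gamma_+$ contributes. Since $|\psi_t|\le2|a'|\beta_a$ by \eqref{e:trunc}, we obtain
\[
-\int_D\eta'\chi_R\,\psi_a(f)\le\int_U\eta\,\pair{Q(f,f)}{\chi_R\beta_a(f)}+2\int_D\eta\,|a'|\,\beta_a(f).
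\]
Let $R\to\infty$. The left hand side converges because $0\le\psi_a(f)\le f$. By Lemma \ref{l:space}, $\chi_R\beta_a(f)\rightharpoonup\beta_a(f)$ in $L^2(U;\Ns)$, so the right hand side converges as well.
\end{proof}

\section{Proof of the Main Theorem}

The next two lemmas concern a fixed $(t,x)$. Thus $f=f(v)\in\Ns$ is nonnegative and satisfies \eqref{e:hydro}, and $Q(f,\cdot)$ is continuous from $\Ns$ to $\Nd$.

\begin{lemma}\label{l:kato}
For every $a>0$,
\[
\pair{Q(f,f)}{\beta_a(f)}\le2c_b\,a\int\beta_a(f)\,(f*|\cdot|^\gamma)\ud v-\iint\beta_a(f(v))\big(a-f(v')\big)_+K_f(v,v')\ud v'\ud v .
\]
\end{lemma}

\begin{proof}
For all real $y$ and $z$,
\[
\Phi_a(z)-\Phi_a(y)-y\big(\beta_a(z)-\beta_a(y)\big)=\int_y^{z}(\xi-y)\beta_a'(\xi)\ud\xi\ge(a-y)_+\beta_a(z).
\]
Indeed, the integral is always nonnegative. The last expression vanishes unless $y<a<z$, and in that case $\xi-y\ge a-y$ on the support of $\beta_a'$.

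Let $u\in C_c^\infty(\R^d)$. We take $y=u(v)$ and $z=u(v')$, multiply by $f(v_*)B$, integrate over $\theta>\delta$, and let $\delta\to0$. By \eqref{e:weakQ}, \eqref{e:cancel}, \eqref{e:carleman} and $\Phi_a\le2a\beta_a$,
\[
\pair{Q(f,u)}{\beta_a(u)}\le2c_b\,a\int\beta_a(u)\,(f*|\cdot|^\gamma)\ud v-\iint\beta_a(u(v))\big(a-u(v')\big)_+K_f(v,v')\ud v'\ud v .
\]

It remains to let $u$ tend to $f$. Choose $u_k\in C_c^\infty$ with $\sum_k\|u_k-f\|_{\Ns}<\infty$. Then $u_k\to f$ almost everywhere, $Q(f,u_k)\to Q(f,f)$ in $\Nd$, and $\beta_a(u_k)\rightharpoonup\beta_a(f)$ in $\Ns$. So the left hand side converges. Fatou's lemma applies to the double integral.

For the remaining term, note that $0\le\beta_a(u_k)\le\one_S$, where $S=\{f+\sum_k|u_k-f|>a\}$ satisfies $\int_S\br v^{\gamma+2s}\ud v<\infty$ by Chebyshev's inequality. The function $f*|\cdot|^\gamma$ is $O(\br v^\gamma)$ if $0\le\gamma\le2$, and lies in $L^1+L^\infty$ if $\gamma<0$. In either case it is integrable on $S$, and dominated convergence applies.
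\end{proof}

\begin{lemma}\label{l:key}
There are universal constants $a_1>1$ and $c_1,C_1>0$ such that, for all $a\ge a_1$,
\[
\pair{Q(f,f)}{\beta_a(f)}\le-c_1\,a^{1+\frac{2s}d}\int\beta_a(f)\ud v+C_1\,a^{\frac{\gamma_-}d}\int\psi_a(f)\ud v .
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{e:reaction}
a\int\beta_a(f)\,(f*|\cdot|^\gamma)\ud v\lesssim a^{1+\frac{\gamma_-}d}\int\br v^{\gamma_+}\beta_a(f)\ud v+a^{\frac{\gamma_-}d}\int\psi_a(f)\ud v .
\end{equation}
If $0\le\gamma\le2$, this follows from $f*|\cdot|^\gamma\lesssim\br v^\gamma$. Let $\gamma<0$. For any function $u$ with $0\le u\le\min(f,2a)$, splitting the convolution at radius $a^{-1/d}$ gives
\[
u*|\cdot|^\gamma\le2a\int_{|w|<a^{-1/d}}|w|^\gamma\ud w+M_0\,a^{-\frac\gamma d}\lesssim a^{\frac{\gamma_-}d}.
\]
This applies to $u_1=\min(f,2a)$ and, by \eqref{e:trunc}, to $u_2=a\beta_a(f)$. Since $f\le u_1+\psi_a(f)$ and $|\cdot|^\gamma$ is even,
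\[
\int u_2\,(f*|\cdot|^\gamma)\le\int u_2\,(u_1*|\cdot|^\gamma)+\int\psi_a(f)\,(u_2*|\cdot|^\gamma)\lesssim a^{\frac{\gamma_-}d}\left(\int u_2+\int\psi_a(f)\right),
\]
which is \eqref{e:reaction}.

Combining Lemma \ref{l:kato}, Lemma \ref{l:lower} and \eqref{e:reaction}, we get for $a\ge a_0$
\[
\pair{Q(f,f)}{\beta_a(f)}\le\int\left(Ca^{1+\frac{\gamma_-}d}\br v^{\gamma_+}-c\,a^{1+\frac{2s}d}\br v^{\gamma+2s}\right)\beta_a(f)\ud v+Ca^{\frac{\gamma_-}d}\int\psi_a(f)\ud v .
\]
Since $\gamma_-<2s$ and $0\le\gamma_+\le\gamma+2s$, the expression in parentheses is at most $-\frac c2a^{1+2s/d}$ once $a$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The level $a(t)=A(1+t^{-d/(2s)})$ satisfies $2|a'|\le\frac dsA^{-2s/d}a^{1+2s/d}$. We increase $A$ so that $A\ge a_1$ and $\frac dsA^{-2s/d}\le c_1$. Then Lemmas \ref{l:mass} and \ref{l:key} give
\[
m'(t)\le C_1\,a(t)^{\frac{\gamma_-}d}\,m(t)
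\]
in the sense of distributions on $(0,T)$. Because $\gamma_-<2s$, the integral $k(t)=C_1\int_0^ta(\tau)^{\gamma_-/d}\ud\tau$ is finite. Thus $e^{-k}m$ agrees almost everywhere with a nonincreasing function. On the other hand, by \eqref{e:trunc} and \eqref{e:tail},
\[
0\le e^{-k(t)}m(t)\le\frac{C|\Omega|}{\log a(t)}\longrightarrow0\qquad\text{as } t\to0 .
\]
Hence $m=0$ almost everywhere. Since $\psi_a(f)\ge(f-2a)_+$, we conclude that $f\le2A\left(1+t^{-d/(2s)}\right)$ almost everywhere in $D$.
\end{proof}

\end{document}
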